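\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Spinc}{\mathrm{Spin}^c}
\DeclareMathOperator{\re}{Re}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{dfn}[theorem]{Definition}
\newtheorem*{rem}{Remark}

\begin{document}

\title[Tight contact structures on small Seifert manifolds]
{A short proof of Ghiggini's classification of tight contact structures
on small Seifert $L$--spaces with $e_0=-2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give short proofs of Ghiggini's two theorems on contact structures with
negative maximal twisting number on small Seifert manifolds. The
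classification is obtained from an explicit vector in the plumbing lattice,
and the existence criterion from an explicit contact form.
\end{abstract}
\maketitle

\section{Introduction}

For $e_0\in\Z$ and $r_1,r_2,r_3\in(0,1)\cap\Q$, let $M(e_0;r_1,r_2,r_3)$ be
the result of surgery on an unknot, with coefficient $e_0$, and on three of
its meridians, with coefficients $-1/r_1$, $-1/r_2$, $-1/r_3$. These are the
\emph{small Seifert manifolds}: they fibre over $S^2$ with three singular
fibres. All contact structures below are positive and cooriented.

Tight contact structures on these manifolds were classified in
\cite{Wu,GLS} for $e_0\neq-1,-2$, and by Ghiggini \cite{Gh} for the
$L$--spaces with $e_0=-2$. Later work covers the remaining $L$--spaces
\cite{Mat}, further manifolds with $e_0=-2$ \cite{To}, and recently all
structures with negative twisting \cite{CM1,CM2}. The purpose of this article
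is to prove the two theorems of \cite{Gh} by a shorter route. Both involve the
following invariant.

\begin{dfn}
A \emph{vertical Legendrian curve} is a Legendrian image of a regular fibre
under an ambient isotopy. Its \emph{twisting number} is its contact framing
minus the fibration framing carried along by the isotopy. The \emph{maximal
twisting number} $t(\xi)$ is the largest of these numbers if they are all
negative, and is $0$ otherwise.
\end{dfn}

The first theorem decides when negative twisting occurs for $e_0=-1$.

\begin{theorem}[{\cite[Theorem 1.2]{Gh}}]\label{existence}
For $M=M(-1;r_1,r_2,r_3)$ the following are equivalent.
\begin{enumerate}
\item Some tight contact structure $\xi$ on $M$ has $t(\xi)<0$.
\item There are integers $p_1,p_2,p_3$ and $q>0$ with $p_1+p_2+p_3=q+1$ such
that, for each $k$, we have $\gcd(p_k,q)=1$, $p_k/q>r_k$, and every fraction
in $(r_k,p_k/q)$ has denominator greater than $q$.
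\item Some contact structure on $M$ is transverse to the fibres.
\end{enumerate}
\end{theorem}

Our $p_k$, like all our slopes, have the opposite sign to those of \cite{Gh}.
The equation for $p_1+p_2+p_3$ is missing from the statement in the 2007
preprint of \cite{Gh}, although the proof there uses it. It cannot be dropped:
$p_k=q=1$ always satisfies the other conditions, whereas
$M(-1;\frac12,\frac13,\frac15)$ has no tight contact structure \cite{EH}.

Every rational $r\in(0,1)$ has a unique expansion
\[
\frac1r=[a_1,\dots,a_m]=a_1-\cfrac{1}{a_2-\cfrac{1}{\ddots-\cfrac{1}{a_m}}},
\qquad a_j\in\Z,\quad a_j\geq2,
\]
and we put $T(r)=(a_1-1)\cdots(a_m-1)$. In the surgery diagram, replace each
meridian with coefficient $-1/r$ by a chain of unknots framed
$-a_1,\dots,-a_m$. This gives a star-shaped framed link $\mathbb L$ which
presents the same manifold. Recall that a rational homology sphere is an
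\emph{$L$--space} if $\widehat{HF}$ has rank one in every $\Spinc$--structure.
This property does not depend on the orientation. The main theorem is the
following.

\begin{theorem}[{\cite[Theorem 1.3]{Gh}}]\label{classification}
Suppose that $M=M(-2;r_1,r_2,r_3)$ is an $L$--space. Up to isotopy, $M$ has
exactly $T(r_1)T(r_2)T(r_3)$ tight contact structures, and their
$\Spinc$--structures are pairwise different. They all have maximal twisting
number $-1$. They are the boundaries of the Stein domains given by Legendrian
surgery on the Legendrian realisations of $\mathbb L$.
\end{theorem}

The heart of Theorem \ref{classification} is to exclude $t(\xi)<-1$. In
\cite{Gh} this is done by constructing a transverse contact structure on $-M$
and invoking the characterisation of Seifert $L$--spaces by Lisca and Stipsicz
\cite{LS}. We need neither step. When $t(\xi)<-1$, a short induction on
continued fractions (Lemma \ref{leg}) exhibits two Stein structures given by
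$\mathbb L$ which induce the same $\Spinc$--structure on $M$. This contradicts
a fact which the theorem asserts, and which has to be proved in any case. In
particular Theorem \ref{classification} becomes independent of Section
\ref{sec:transverse}. In that section, which serves only for Theorem
\ref{existence}, one global formula replaces the gluing construction of
\cite{Gh}.

The closest earlier work is as follows. Cavallo and Matkovi\v c
\cite[Theorems 1.5 and 1.6]{CM2} showed, for all indefinite star-shaped
plumbings, that the lower twisting numbers correspond to pairs of Stein
structures inducing the same $\Spinc$--structure on the boundary. Their
results are much more precise than what we need, and rest on an extension of
the full path algorithm in Heegaard Floer homology. Our contribution is the
direct construction of such a pair and its use as a shortcut. The numerical
constraints in Section \ref{sec:decomposition} are those of \cite{Gh} and of
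Massot \cite{Mas}. We derive them from Massot's normal form, which extends
Giroux's work on circle bundles \cite{Gi3} and which we reprove. It takes the
place of the bypass attachments and of the classification over a pair of pants
in \cite{Gh}. The final count is the one in \cite{Wu,Gh}.

We take for granted the basic theory of convex surfaces \cite{Gi1,Ho} and
Legendrian surgery \cite{El,Go}. The other results of contact topology that we
use are stated as Theorems \ref{tori}, \ref{giroux}, \ref{wu} and \ref{plam}.
All four predate \cite{Gh}, and the original proofs depend on them too.

\section{Decomposition of contact manifolds with negative twisting}
\label{sec:decomposition}

Let $M=M(e_0;r_1,r_2,r_3)$ and $S^1=\R/2\pi\Z$. We place the singular fibres
$F_1,F_2,F_3$ over $0,1,\infty\in\C\cup\{\infty\}$, and identify their
complement with $(\C\setminus\{0,1\})\times S^1$, with coordinates
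$(z,\theta)$ and the product orientation. Around $F_k$ we use the coordinates
$(u_k,\theta_k)$ given by
\[
(u_1,\theta_1)=(z,\theta),\qquad (u_2,\theta_2)=(z-1,\theta),\qquad
(u_3,\theta_3)=(1/z,\ \theta+e_0\arg u_3).
\]
Let $U_k$ be the solid torus $\{|u_k|\leq\frac13\}$. The rest of $M$ is
$\Sigma\times S^1$, where $\Sigma\subset\C$ is a pair of pants. On
$\partial U_k$ let $f$ be the class of a fibre, and let $\mu_k$ be the class
of a circle on which $\theta_k$ is constant and $\arg u_k$ increases. We say
that $d\mu_k-bf$ has \emph{slope} $b/d$. In agreement with the surgery
diagram, $\mu_1+\mu_2+\mu_3+e_0f=0$ and the meridian of $U_k$ has slope $r_k$.

\begin{theorem}[Giroux \cite{Gi2}, Honda \cite{Ho}]\label{tori}
Consider tight contact structures on $U_k$ for which $\partial U_k$ is convex,
with dividing curves of slope $s\in\Q$.
\begin{enumerate}
\item[(a)] For any such structure $s\neq r_k$, and every rational slope in
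$(r_k,s]$ occurs on a boundary-parallel convex torus with two dividing curves.
Here $(r_k,s]$ is the arc of $\R\cup\{\infty\}$ running upwards from $r_k$ to
$s$. It contains the slope $\infty$ if $s<r_k$.
\item[(b)] If $s=1$, there are two dividing curves, and the characteristic
foliation of $\partial U_k$ is fixed, then there are $T(r_k)$ such structures
up to isotopy relative to the boundary.
\end{enumerate}
\end{theorem}

\begin{rem}
Part (a) is \cite[Proposition 4.16]{Ho} applied outside a thin neighbourhood
of the core; see \cite[Proposition 3.22]{Gi2} for the reduction to two
dividing curves. Part (b) is \cite[Theorem 2.3]{Ho} in another basis. Indeed,
let $1/r_k=[a_1,\dots,a_m]$ and put $\ell_0=f$, $\ell_1=\mu_k$,
$\ell_{j+1}=a_j\ell_j-\ell_{j-1}$. Then $\ell_{m+1}$ is the meridian, $\ell_m$
is a longitude, and $f-\mu_k=(a_1-1)\ell_1-\ell_2=x\ell_m-y\ell_{m+1}$ with
$x/y=[a_m,\dots,a_2,a_1-1]$. For this boundary slope Honda's formula gives
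$(a_m-1)\cdots(a_2-1)(a_1-1)$.
\end{rem}

Over a domain in $\C\setminus\{0,1\}$, the contact structures tangent to the
fibres are the plane fields
\[
\zeta_\psi=\ker\re(e^{i\psi}dz),
\]
where $\psi(z,\theta)$ takes values in $S^1$ and $\partial_\theta\psi>0$. If
$c$ is a curve in the domain with arc length $s$ and tangent angle $\gamma$,
the defining form restricts to $\cos(\psi+\gamma)\,ds$ on $c\times S^1$. This
surface is therefore ruled by the fibres and convex, with dividing set
\begin{equation}\label{dividing}
\{\psi+\gamma\in\pi\Z\}.
\end{equation}

Given integers $p_1,p_2$ and $q>0$, our model is the tangent contact structure
$\ker\re\sigma$, where
\[
\sigma=\sigma(p_1,p_2,q)=e^{iq\theta}\,z^{p_1-1}(z-1)^{p_2-1}\,dz .
\]
Define $p_3$ by
\begin{equation}\label{sum}
p_1+p_2+p_3=1-e_0q .
\end{equation}
Substituting $z=1/u_3$ gives
$\sigma=-|u_3|^{e_0q}e^{iq\theta_3}u_3^{p_3-1}(1-u_3)^{p_2-1}du_3$. Hence, for
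each $k=1,2,3$ and up to multiplication by a power of $|u_k|$,
\begin{equation}\label{local}
\sigma=e^{iq\theta_k}\,u_k^{p_k-1}H_k(u_k)\,du_k ,
\end{equation}
with $H_k$ holomorphic and nowhere zero on the open unit disc. By
\eqref{dividing}, the torus $\partial U_k$ is divided by two level sets of
$q\theta_k+p_k\arg u_k+\arg H_k$. So its dividing curves have slope $p_k/q$,
and there are two of them when $q=1$.

\begin{lemma}\label{normal}
A tight contact structure $\xi$ on $M$ with $t(\xi)=-q<0$ is isotopic to one
which equals $\ker\re\sigma(p_1,p_2,q)$ on $\Sigma\times S^1$, for some
$p_1,p_2\in\Z$.
\end{lemma}

\begin{proof}
By the neighbourhood theorem for Legendrian curves we may assume that
$\xi=\zeta_{q\theta}$ near $D\times S^1$, where $D$ is a small disc in the
interior of $\Sigma$. Attach to $D$ two disjoint arcs $c_1,c_2\subset\Sigma$
so that $G=D\cup c_1\cup c_2$ cuts the sphere into three discs, each
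containing one of $0,1,\infty$. After a small isotopy of $\xi$ away from
$D\times S^1$, the annuli $A_k=c_k\times S^1$ are convex.

The dividing set of $A_k$ has $2q$ endpoints on each boundary circle. If fewer
than $2q$ dividing arcs crossed $A_k$, some core circle of $A_k$ would meet
the dividing set in fewer than $2q$ points. This circle is non-isolating,
because there are dividing curves on both sides of it. Its Legendrian
realisation would be vertical with twisting number greater than $-q$, which is
impossible. So there are $2q$ crossing arcs. There is nothing else, since a
further component would bound a disc and $\xi$ is tight.

Now compare $\xi$ with $\zeta_{q\theta+h}$, where $h(z)$ is an $S^1$--valued
function defined near $G$ and zero near $D$. By \eqref{dividing} this
structure also divides $A_k$ by $2q$ crossing arcs. Adding a full turn to $h$
along $c_k$ shifts the ends of these arcs by two places. Hence every system of
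crossing arcs compatible with the signs along $\partial A_k$ occurs, up to
isotopy relative to the boundary. Choose $h$ so as to obtain the dividing sets
of $\xi$ on both annuli. By Giroux's flexibility theorem, and because the
characteristic foliation determines the germ of a contact structure, we can
isotope $\xi$ relative to $D\times S^1$ until it equals $\zeta_{q\theta+h}$
near $G\times S^1$.

An isotopy of the base, fixed near $0,1,\infty$, stretches a regular
neighbourhood of $G$ onto $\Sigma$. After lifting it to $M$ we have
$\xi=\zeta_{\psi_0}$ on $\Sigma\times S^1$, where $\psi_0$ has degree $q$ on
the fibres. For suitable $p_1,p_2$ the map $\psi_0$ is homotopic to
\[
\psi_1=q\theta+(p_1-1)\arg z+(p_2-1)\arg(z-1),
\]
that is, $\psi_1=\psi_0+\delta$ for a real function $\delta$. The maps
$\psi_s=\psi_0+s\delta$, $0\le s\le1$, restrict to coverings on every fibre.
So there is an isotopy $\Phi_s$ of $\Sigma\times S^1$ along the fibres with
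$\psi_s\circ\Phi_s=\psi_0$. It extends to $M$, and it carries
$\zeta_{\psi_0}$ to $\zeta_{\psi_1}=\ker\re\sigma$.
\end{proof}

\begin{dfn}
Let $r\in[0,1)$. A pair of integers $(p,q)$ with $q>0$ \emph{approximates} $r$
if $p/q>r$ and no fraction in $(r,p/q]$ has a positive denominator smaller
than $q$.
\end{dfn}

Suppose that $(p,q)$ approximates $r$ and that $q\geq2$. Then $0<p<q$, because
$1\notin(r,p/q]$. Therefore $\frac{p-1}{q-1}<\frac pq$, which forces
$\frac{p-1}{q-1}\leq r$. In particular
\begin{equation}\label{floor}
p-1\leq rq .
\end{equation}

\begin{prop}\label{constraints}
In the situation of Lemma \ref{normal}, and with $p_3$ given by \eqref{sum},
the pair $(p_k,q)$ approximates $r_k$ for $k=1,2,3$.
\end{prop}

\begin{proof}
Let $b/d$ be a slope in the arc $(r_k,p_k/q]$, in lowest terms and with
$d\geq0$. By Theorem \ref{tori}(a) it occurs on a convex torus parallel to
$\partial U_k$ with two dividing curves. In standard form this torus contains
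a vertical Legendrian curve with twisting number $-d$: a ruling curve if
$d>0$, and a Legendrian divide if $d=0$. Hence $d\geq q$. In particular the
arc does not contain $\infty$, so $p_k/q>r_k$.
\end{proof}

\section{Transverse contact structures}\label{sec:transverse}

The passage from transversality to negative twisting rests on the case of
circle bundles.

\begin{theorem}[Giroux {\cite[Proposition 2.4(c)]{Gi3}}]\label{giroux}
On a circle bundle over a closed orientable surface, a contact structure
transverse to the fibres is tight, and all its vertical Legendrian curves have
negative twisting number.
\end{theorem}

In the other direction we tilt the model $\re\sigma$. Over $\Sigma$ this is
the perturbation used in \cite{Gh}. Since the coefficients of $\sigma$ are
holomorphic, the same formula works across the singular fibres.

\begin{prop}\label{form}
If integers $p_1,p_2,p_3$ and $q>0$ satisfy \eqref{sum} and $p_k/q>r_k$ for
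all $k$, then $M$ carries a contact structure transverse to the fibres.
\end{prop}

\begin{proof}
Fix $k$ and write $r_k=b/d$ in lowest terms. The solid torus $U_k$ is covered
$d$ times by a product of a disc and a circle, with coordinates $(w,\phi)$,
where $u_k=w^d$ and $\theta_k=\phi-b\arg w$. The vector field
$X=\partial_\theta$ extends over $F_k$ as $\partial_\phi$. By \eqref{local},
up to a positive function of $|w|$, the form $\sigma$ equals
\[
e^{iq\phi}K(w)\,dw,\qquad\text{where } K(w)=w^{dp_k-bq-1}H_k(w^d).
\]
The function $K$ is holomorphic at $0$ because $p_k/q>b/d$. Multiplying
$\sigma$ by a suitable positive function of $z$, we thus obtain a smooth
complex $1$--form $\tau$ on all of $M$ such that
\[
\tau=e^{iq\phi-q|w|^2/2}K(w)\,dw\qquad\text{on each } U_k .
\]
Put $\lambda=\re\tau$. Then $\lambda(X)=0$, and $\lambda\wedge d\lambda\geq0$
with strict inequality off the singular fibres. By a partition of unity,
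choose a real $1$--form $\eta$ on $M$ with $\eta(X)=1$ and
\[
\eta=d\phi+\tfrac i2(w\,d\bar w-\bar w\,dw)\qquad\text{on each } U_k .
\]

We claim that $\alpha=\lambda+\varepsilon\eta$ is a contact form for small
$\varepsilon>0$. This is clear on the compact set $\Sigma\times S^1$, where
$\lambda$ is one. On $U_k$ we have $d\tau=iq\,\eta\wedge\tau$, so
$\eta\wedge d\lambda=0$. Also $\lambda\wedge d\eta=0$ there, as neither factor
involves $d\phi$. Therefore
\[
\alpha\wedge d\alpha=\lambda\wedge d\lambda+\varepsilon^2\,\eta\wedge d\eta>0
\qquad\text{on } U_k .
\]
Finally $\alpha(X)=\varepsilon>0$, so $\ker\alpha$ is transverse to the
fibres.
\end{proof}

\begin{rem}
Identities of the type $d\tau=iq\,\eta\wedge\tau$ are familiar from the work
of Geiges and Gonzalo on contact circles \cite{GG}.
\end{rem}

\begin{proof}[Proof of Theorem \ref{existence}]
(1)$\Rightarrow$(2). Let $q=-t(\xi)$. Proposition \ref{constraints} gives
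pairs $(p_k,q)$ approximating $r_k$, with $p_1+p_2+p_3=q+1$. The $p_k$ are
positive, so $q\geq2$. The fraction $p_k/q$ is reduced, since it belongs to
$(r_k,p_k/q]$. In $(r_k,p_k/q)$, denominators smaller than $q$ are excluded by
definition, and the denominator $q$ is excluded by \eqref{floor}.

(2)$\Rightarrow$(3). This is Proposition \ref{form}.

(3)$\Rightarrow$(1). Here we argue as in \cite{Gh}. A sphere with three cone
points has a finite orbifold cover which is a closed orientable surface
\cite{Sc}. Pulling back the fibration gives a circle bundle which covers $M$,
and regular fibres lift to it homeomorphically with their framings. A
transverse contact structure $\xi$ lifts to a transverse one. Overtwisted
discs lift, and vertical Legendrian curves lift with the same twisting number.
By Theorem \ref{giroux}, $\xi$ is tight and $t(\xi)<0$.
\end{proof}

\section{Tight contact structures on $L$--spaces with $e_0=-2$}

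From now on $e_0=-2$. We use two known results.

\begin{theorem}[Wu {\cite[Theorem 1.4]{Wu}}]\label{wu}
Every tight contact structure $\xi$ on a small Seifert manifold with
$e_0\leq-2$ has $t(\xi)<0$.
\end{theorem}

\begin{theorem}[Plamenevskaya {\cite[Theorems 2 and 4]{Pl}}]\label{plam}
Suppose that two Stein structures on a compact $4$--manifold with boundary $Y$
have non-isomorphic $\Spinc$--structures with the same restriction
$\mathfrak s$ to $Y$. Then the invariants of the two induced contact
structures are linearly independent in $\widehat{HF}(-Y,\mathfrak s)$. In
particular $Y$ is not an $L$--space.
\end{theorem}

Let $W$ be the $4$--manifold obtained by attaching $2$--handles to the ball
along $\mathbb L$. Let $V$ be the set of components of $\mathbb L$, and let
$-a_v$ be the framing of $v\in V$, so that $a_v=2$ for the central component.
Orient the components so that adjacent ones have linking number $1$, and let
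$Q$ be the linking matrix. Then $H^2(W)=\Z^V$, and the restriction
$H^2(W)\to H^2(M)$ has kernel $Q\Z^V$. Consider the box
\[
B=\{n\in\Z^V:\ 0\leq n_v\leq a_v-2\ \text{ for all } v\},
\]
which has $T(r_1)T(r_2)T(r_3)$ elements.

Realise $\mathbb L$ by Legendrian unknots with Thurston--Bennequin number
$-1$. Given $n\in B$, stabilise the component $v$ positively $n_v$ times and
negatively $a_v-2-n_v$ times. This produces every possible choice of rotation
numbers. Legendrian surgery gives a Stein structure $J_n$ on $W$ and a tight
contact structure $\xi_n$ on $M$, and $c_1(J_n)$ is the vector of rotation
numbers \cite{El,Go}. Thus $c_1(J_n)=c_1(J_0)+2n$. As $H^2(W)$ has no torsion,
the $\Spinc$--structures of $J_n$ and $J_0$ differ by $n$. Theorem \ref{plam}
now gives the following.

\begin{cor}\label{box}
If $M$ is an $L$--space, the contact structures $\xi_n$, $n\in B$, have
pairwise different $\Spinc$--structures. In particular $B\cap Q\Z^V=\{0\}$.
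\qed
\end{cor}

A tight contact structure with $t(\xi)<-1$ will give a non-zero vector $x$
with $Qx\in B$. The next lemma builds $x$ on one leg.

\begin{lemma}\label{leg}
Let $1/r=[a_1,\dots,a_m]$ with all $a_j\geq2$, where $m=0$ is allowed and
means $r=0$. If $(p,q)$ approximates $r$ and $q\geq2$, there are integers
$x_0,\dots,x_{m+1}$ with $x_0=q-1$, $x_1=p-1$, $x_{m+1}=0$ and
\[
0\leq x_{j-1}-a_jx_j+x_{j+1}\leq a_j-2\qquad\text{for } 1\leq j\leq m .
\]
\end{lemma}

\begin{proof}
If $p=1$, take $x_j=0$ for all $j\geq1$. The only thing to check is
$q-1\leq a_1-2$ when $m\geq1$, and this holds because $q<1/r\leq a_1$. By
\eqref{floor}, this covers the case $m=0$. We continue by induction on $m$,
assuming $p\geq2$.

Write $1/r=a_1-r'$, so that $r'$ corresponds to $[a_2,\dots,a_m]$, and put
$p'=a_1p-q$. The increasing map $s\mapsto a_1-1/s$ sends $(r,p/q]$ onto
$(r',p'/p]$. A fraction $b/d$ in the second interval, with $d>0$, comes from
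the fraction $d/(a_1d-b)$ in the first. Hence $a_1d-b\geq q$, and by
\eqref{floor}
\[
d>r(a_1d-b)\geq rq\geq p-1 .
\]
So $(p',p)$ approximates $r'$. The inductive hypothesis supplies $x_1=p-1$,
$x_2=p'-1$, \dots, $x_{m+1}=0$ satisfying the inequalities for $j\geq2$. For
$j=1$ we have
\[
(q-1)-a_1(p-1)+(p'-1)=a_1-2. \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{classification}]
Let $\xi$ be a tight contact structure on $M$. By Theorem \ref{wu},
$t(\xi)=-q<0$. By Lemma \ref{normal} and Proposition \ref{constraints} we may
assume that $\xi=\ker\re\sigma(p_1,p_2,q)$ on $\Sigma\times S^1$, where
$(p_k,q)$ approximates $r_k$ and
\[
p_1+p_2+p_3=2q+1 .
\]

Suppose that $q\geq2$. Define $x\in\Z^V$ to be $q-1$ on the central component,
and to be the sequence $x_1,\dots,x_m$ given by Lemma \ref{leg} for $(p_k,q)$
along the $k$-th leg. The central entry of $Qx$ is
\[
-2(q-1)+(p_1-1)+(p_2-1)+(p_3-1)=0,
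\]
and the other entries are those bounded in the lemma. So $Qx\in B$. Moreover
$Qx\neq0$, because $x\neq0$ and $M$ is a rational homology sphere. This
contradicts Corollary \ref{box}.

Hence $q=1$. The $p_k$ are positive with sum $3$, so they all equal $1$. Thus
$\xi$ is the fixed structure $\ker\re(e^{i\theta}dz)$ on $\Sigma\times S^1$,
and each $\partial U_k$ has two dividing curves of slope $1$. By Theorem
\ref{tori}(b) there are at most $T(r_1)T(r_2)T(r_3)$ possibilities for $\xi$
up to isotopy. By Corollary \ref{box} the Stein fillable structures $\xi_n$
already provide that many, with pairwise different $\Spinc$--structures.
Therefore $\xi$ is isotopic to exactly one of them.
\end{proof}

\begin{rem}
As an illustration take $M(-2;\frac12,\frac23,\frac{11}{13})$, whose legs are
$[2]$, $[2,2]$ and $[2,2,2,2,2,3]$, with $q=7$ and $(p_1,p_2,p_3)=(4,5,6)$.
The vector $x$ is $6$ at the centre and $(3)$, $(4,2)$, $(5,4,3,2,1,0)$ on the
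legs. Then $Qx$ is $1$ on the component framed $-3$ and $0$ elsewhere. So the
two Legendrian surgeries have the same $\Spinc$--structure, and this manifold
is not an $L$--space.
\end{rem}

\end{document}
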